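\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{thmM}{Theorem}
\renewcommand{\thethmM}{M\arabic{thmM}}
\newtheorem{lmA}{Lemma}
\renewcommand{\thelmA}{\Alph{lmA}}

\newcommand{\e}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}

\title{A short proof of Prosanov's theorems on polyhedral surfaces\\ in anti-de Sitter (2+1)-spacetimes}
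\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Prosanov proved that every concave hyperbolic cone-metric on a closed surface of genus $\geq 2$ is induced on a future-convex bent Cauchy surface in an anti-de Sitter (2+1)-spacetime with prescribed left representation. He also realized any two such metrics in a single spacetime, on surfaces convex in opposite directions, and showed that both kinds of realizations are unique for small metrics. We give a short proof of these results. Like the original one, it starts from the Minkowski case, which is due to Fillastre and Prosanov. The new ingredients are two elementary estimates along the geodesics of a convex surface, which remain uniform as the metric shrinks.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

An Alexandrov--Weyl problem asks to recover a convex surface, and the space around it, from the intrinsic metric of the surface. In~\cite{Pro} Prosanov studied two polyhedral problems of this kind in anti-de Sitter geometry. The main difficulty there is compactness, which is needed both for converging metrics and for metrics that shrink to a point. These two regimes are treated separately in~\cite{Pro}, and in each of them the holonomy and the vertices are controlled by different means. The tools include earthquakes, Skora's theorem on real trees, the cosmological time, foliations by surfaces of constant curvature, a curvature flow, co-Minkowski geometry, and estimates of Diallo and of Bonsante--Schlenker for convex cores.

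The aim of this paper is to show that none of these tools is necessary. One gradient estimate controls the right representation and the vertices in both regimes. One more inequality, obtained from a linear differential equation for $2\times2$ matrices, controls the left representation when it is not prescribed.

\subsection{Statement of the results}
\label{sec:statement}

Let $S$ be a closed oriented surface of genus $k\geq2$, and put $\Gamma:=\pi_1S$, $G:={\rm PSL}(2,\R)$. By the work of Mess~\cite{Mes}, globally hyperbolic maximal Cauchy compact (GHMC) anti-de Sitter structures on $S\times\R$ correspond to pairs of Fuchsian representations $\rho^l,\rho^r:\Gamma\to G$, called \emph{left} and \emph{right}.

A surface is \emph{future-convex} if locally it is a piece of the boundary of a convex body, all supporting planes along this piece are spacelike, and the body is on their future side. \emph{Past-convex} surfaces are defined symmetrically. A \emph{vertex} is a point that is not interior to any segment contained in the surface. The surface is \emph{bent} if its vertices form a discrete set. A bent surface need not be locally polyhedral, as it can be pleated along a lamination.

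Let $V\subset S$ be finite and non-empty. A cone-metric on $(S,V)$ has all its cone-points in $V$. It is \emph{concave} if all cone-angles are $\geq2\pi$. Let $T$ be a triangulation of $S$ with vertex set $V$ and edge set $E$, and let $\ell\in\R^E$ satisfy the strict triangle inequalities. For $t\geq0$ we denote by $d(t,\ell)$ the cone-metric glued from triangles of curvature $-t^2$ with side-lengths $\ell$. We put $d(\ell):=d(1,\ell)$, so that $d(t\ell)=t\,d(t,\ell)$ for $t>0$. Every hyperbolic cone-metric on $(S,V)$ is of the form $d(\ell)$ for some $T$, and the edge-lengths are local coordinates on the space of cone-metrics up to isotopy. Let $\mc D$ and $\mc D_0$ be the open sets of those $\ell$ for which $d(1,\ell)$, respectively $d(0,\ell)$, has angles $>2\pi$ at all points of $V$.

A \emph{strong neighborhood of zero} is an open set of hyperbolic cone-metrics that, for every $T$ and every $\ell_0\in\mc D_0$, contains all $d(t\ell)$ with $t>0$ and $(t,\ell)$ close enough to $(0,\ell_0)$. In the language of~\cite{Pro}, it comes from a neighborhood of the boundary of the blown-up space of metrics. For pairs of metrics the definition is the same, with two triangulations and a common factor $t$. We prove both main theorems of~\cite{Pro}.

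\begin{thmA}
\label{main}
Let $\rho_\circ:\Gamma\to G$ be Fuchsian. Every concave hyperbolic cone-metric on $(S,V)$ is induced on a future-convex bent Cauchy surface in a GHMC anti-de Sitter spacetime $\Omega\cong S\times\R$ with left representation $\rho_\circ$. For all metrics in a strong neighborhood of zero, the spacetime and the embedding are unique.
\end{thmA}

\begin{thmA}
\label{main2}
Let $V^\pm\subset S$ be finite and non-empty. Any two concave hyperbolic cone-metrics $d^\pm$ on $(S,V^\pm)$ are induced, respectively, on a future-convex and on a past-convex bent Cauchy surface in one GHMC anti-de Sitter spacetime $\Omega\cong S\times\R$. For all pairs in a strong neighborhood of zero, the spacetime and the embeddings are unique.
\end{thmA}

The embeddings respect the marking of $\Omega$, and uniqueness is meant up to marked isometry.

\subsection{Proof ideas}

We keep the general plan of~\cite{Pro}: the map that sends a surface to its intrinsic metric is proper, and its degree can be computed on small metrics, where the problem is a perturbation of the Minkowski one. We therefore rely on the same solution of the Minkowski problem as~\cite{Pro} does. A \emph{Minkowski realization} of a Euclidean cone-metric is an isometric embedding of $\tilde S$ onto a future-convex polyhedral surface in $\R^{2,1}$ with compact faces, equivariant for an affine action of $\Gamma$ with Fuchsian linear part. The translation part of the action is a cocycle.

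\begin{thmM}[{Fillastre--Prosanov~\cite[Theorems I$'$ and 1.4]{FP}}]
\label{mink}
For every $\ell\in\mc D_0$ the metric $d(0,\ell)$ has a Minkowski realization with linear part $\rho_\circ$, unique up to translation. Its vertices are the cone-points. Consider the map that sends a cocycle and positions of the vertices, taken modulo translations, to the intrinsic metric of the boundary of the convex hull of the orbits. At this realization it is a local $C^1$-diffeomorphism.
\end{thmM}

Theorem~\ref{main} is deduced from two main lemmas, in which the left representation is $\rho_\circ$.

\begin{lmA}
\label{mlA}
Let $\ell_i\to\ell$, where $\ell$ satisfies the strict triangle inequalities. Any realizations of $d(\ell_i)$ converge, up to isometries and a subsequence, to a realization of $d(\ell)$.
\end{lmA}

\begin{lmA}
\label{mlB}
Let $\ell_0\in\mc D_0$. If $t>0$ and $(t,\ell)$ is close enough to $(0,\ell_0)$, then $d(t\ell)$ has exactly one realization.
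\end{lmA}

Both rest on the following observation. Identify anti-de Sitter space with $G$, and let $x(s)$ be a unit speed geodesic of a convex surface. Its velocity $u=x'x^{-1}$ is a unit spacelike vector, so it is dual to a line in $\H^2$. By convexity this line moves monotonically, and hence it separates the two ends of the geodesic, seen in $\pt\H^2$ through the left representation. If the differential of an isometric embedding were large at some point, these lines would be close to one point of $\pt\H^2$ for most directions. Then rays leaving in different directions would have nearly the same endpoint, which is impossible in non-positive curvature. The argument involves neither the right representation nor the scale of the metric.

For Theorem~\ref{main2} we need in addition to bound the left representation. Denote by $l_\rho(\gamma)$ and $l_d(\gamma)$ the length of the closed geodesic in the class of $\gamma\in\Gamma$, and by $\sys$ the systole.

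\begin{lmA}
\label{mlC}
There is a constant $C$, depending only on the genus, with the following property. If $d^\pm$ are realized as in Theorem~\ref{main2} in a spacetime with left representation $\rho^l$, then for all $\gamma\in\Gamma$
\[l_{\rho^l}(\gamma)\leq C\,\frac{l_{d^+}(\gamma)+l_{d^-}(\gamma)}{\min\{1,\sys(d^+)\}}.\]
\end{lmA}

Part 1 contains the proof of Theorem~\ref{main}, and Part 2 that of Theorem~\ref{main2}. Two local facts on convex surfaces are proved in Appendix~\ref{sec:intmet}. Beyond textbook material, we quote only the results of Mess (Theorem~\ref{mess}) and of Fillastre--Prosanov (Theorems~\ref{mink} and~\ref{mink2}). No statement of~\cite{Pro} is used.

\subsection{Context}

For smooth metrics, existence in both problems is due to Tamburelli~\cite{Tam}. Uniqueness was proved by Chen--Schlenker~\cite{CS} for the first problem and recently by Prosanov--Schlenker--Smith~\cite{PSS} for the second. Pairs of hyperbolic metrics without cone-points were realized by Diallo~\cite{Dia}, and local rigidity near the Fuchsian locus was obtained by Prosanov--Schlenker~\cite{PS}. We do not use these results. As in~\cite{Pro}, we do not address uniqueness for large cone-metrics.

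Several ideas below are borrowed. The study of a degenerate limit goes back to Bonahon~\cite{Bon} and Bonsante--Schlenker~\cite{BS}, and its use with Minkowski geometry as the limit is due to Prosanov. We also follow~\cite{Pro, FP} in treating non-triangular faces through all their triangulations, and~\cite{Pro} in the way Theorem~\ref{mink2} is applied and in the polyhedral approximation in Lemma~\ref{cone}. The monotonicity of $u$ is a Lorentzian version of Liberman's lemma~\cite{Lib}. It is close in spirit to Mess's relation between convexity and earthquakes, and the map to $\H^2$ in Lemma~\ref{ray} is the Gauss map of~\cite{Mes, KS}. Convergence of intrinsic metrics of spacelike convex surfaces was studied, by another method, by Fillastre--Slutskiy~\cite{FS} and Labeni~\cite{Lab}. Lemma~\ref{gap} plays the role of the bounds on the cosmological time through the systole in~\cite{BBZ, Pro}. What is new here are the estimates of Sections~\ref{sec:gradient} and~\ref{sec:pairs} and the resulting proof of compactness.

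\vskip+0.8cm
\begin{center}
{\LARGE \textit{Part 1}}
\end{center}

\section{Notation}

\begin{itemize}
\item $\R^{2,2}$ is the space of real $2\times2$ matrices with the form $\la x,x\ra=-\det x$. The quadric $\A:={\rm SL}(2,\R)$ is the double cover of anti-de Sitter space $G$. We lift maps from $G$ to $\A$ without comment. Convex hulls and limits of sets are taken in the sphere of rays of $\R^{2,2}$.

\item $\R^{2,1}=T_1\A$ is the space of traceless matrices. On it $\la u,v\ra=\frac12\tr(uv)$ and $u^2=\la u,u\ra$. The vector $J:=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ is future, and $w\in T_x\A$ is future if $wx^{-1}$ is. The future unit timelike vectors of $\R^{2,1}$ form $\H^2$. We identify a future null ray with the image of its matrices, so that $\pt\H^2=\RP^1$.

\item $(g,h)\in G\times G$ acts by $x\mapsto gxh^{-1}$. It changes $wx^{-1}$ by $\Ad g$, independently of $h$.

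\item A \emph{normal} of a future-convex surface is the future unit normal $N$ of a supporting plane. The future side of this plane is $\{\la\cdot,N\ra\leq0\}$.

\item $\mc R$ is the space of orientation-preserving Fuchsian representations. It is a component of ${\rm Hom}(\Gamma,G)$, a manifold of dimension $6k-3$ whose tangent vectors are the cocycles, and a trivial principal $G$-bundle over the Teichm\"uller space $\mc T$; see~\cite{Gol1,Gol2}. Every $\rho\in\mc R$ identifies $\pt\Gamma$ with $\RP^1$, continuously in $\rho$ for the uniform topology. Given $\theta=(\rho^l,\rho^r)\in\mc R\times\mc R$, we write $\beta^l,\beta^r$ for the two images of $\beta\in\pt\Gamma$.

\item Using barycentric coordinates in the triangles, we view all $d(t,\ell)$ as metrics on $S$. They depend continuously on $(t,\ell)$ in the bi-Lipschitz sense. The lift of a concave cone-metric to $\tilde S$ is CAT(0), its geodesics are extendable, and its boundary at infinity is $\pt\Gamma$; see~\cite{BH}.

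\item $\tilde V\subset\tilde S$ is the preimage of $V$. We fix a lift of each point of $V$, and a point $v_0\in V$.
\end{itemize}

\section{Spaces of bent surfaces}

\subsection{Domains of discontinuity}

We use on $\A$ the coordinates $x=\cosh r\,(\cos\phi+\sin\phi\,J)+\sinh r\,\nu$, where $\nu$ is a unit vector orthogonal to $1$ and $J$. The metric is $dr^2+\sinh^2r\,d\nu^2-\cosh^2r\,d\phi^2$. Forgetting $\phi$ defines a proper map $\pi$ from $\A$ to the hyperbolic plane, which does not shorten spacelike vectors. An \emph{entire graph} is a surface that $\pi$ maps homeomorphically onto this plane. For the next statement see~\cite[Section 7]{Mes} and~\cite[Sections 4 and 5]{BSe}.

\begin{thm}[Mess]
\label{mess}
Let $\theta\in\mc R\times\mc R$. The rays of the matrices with image $\beta^l$ and kernel $\beta^r$, $\beta\in\pt\Gamma$, form two opposite circles. Let $\Lambda_\theta=\{\xi_\beta\}$ be one of them. Then $\la\xi_\alpha,\xi_\beta\ra<0$ for $\alpha\neq\beta$. The determinant is positive on the convex cone
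\[\{x\in\R^{2,2}:\la x,\xi\ra<0\text{ for all }\xi\in\Lambda_\theta\},\]
and the only null rays in its closure are those of $\Lambda_\theta$. Let $\tilde\Omega_\theta$ be the intersection of this cone with $\A$. Lift $\theta$ to the linear action that preserves $\Lambda_\theta$. It is free and proper on $\tilde\Omega_\theta$, and the quotient is the GHMC spacetime with holonomy $\theta$. An acausal entire graph that is invariant under a linear lift of $\theta$ lies in $\pm\tilde\Omega_\theta$ and projects to a Cauchy surface.
\end{thm}

We always choose the sign so that the surfaces under discussion lie in $\tilde\Omega_\theta$. Note that $\tilde\Omega_\theta\cup\Lambda_\theta$ is convex and lies in an open hemisphere.

\begin{lm}
\label{limit}
Let $\theta_i\to\theta$, with $\Lambda_{\theta_i}\to\Lambda_\theta$, and let $x_i\to x\in\tilde\Omega_\theta$ in $\A$. Then $x_i\in\tilde\Omega_{\theta_i}$ for large $i$. If $\gamma_i\in\Gamma$ converge to $\beta\in\pt\Gamma$, then $\theta_i(\gamma_i)x_i\to\xi_\beta$.
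\end{lm}

\begin{proof}
The first claim is immediate. For the second we may assume that $\gamma_i^{-1}\to\alpha$. Projectively, $\rho_i^l(\gamma_i)$ converges to a matrix $A$ with image $\beta^l$ and kernel $\alpha^l$, and $\rho^r_i(\gamma_i)^{-1}$ to a matrix $B$ with image $\alpha^r$ and kernel $\beta^r$. The inequality $\la x,\xi_\alpha\ra\neq0$ means that $x\alpha^r\neq\alpha^l$. Hence $AxB$ is a non-zero multiple of $\xi_\beta$. The ray $-\xi_\beta$ is not a limit of points of $\tilde\Omega_{\theta_i}$.
\end{proof}

\subsection{Convex surfaces}

\begin{lm}
\label{global}
Let $f:\tilde S\to G$ be $\theta$-equivariant and locally a homeomorphism onto a future-convex surface. Then $f$ is an embedding onto an entire graph $\Sigma\subset\tilde\Omega_\theta$ that projects to a Cauchy surface. The whole of $\Sigma$ is on the future side of each locally supporting plane, and the intrinsic distance $d$ of $\Sigma$ satisfies
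\begin{equation}
\label{chord}
\cosh d(x,y)\leq-\la x,y\ra.
\end{equation}
\end{lm}

\begin{proof}
The induced metric on $\tilde S$ is complete by cocompactness, and $\pi\circ f$ is a local homeomorphism that does not shorten curves. Hence it is a covering, and $\Sigma$ is an entire graph. This remains true after applying any isometry, so we may assume that $x=1$ and that a given normal at $x$ is $J$.

Consider the curve on $\Sigma$ from $x$ to $y$ that lies over a radial ray. On it $|d\phi/dr|<1/\cosh r$, and integration gives $-\la x,y\ra=\cosh r\cos\phi>1$. Thus $\Sigma$ is acausal, and Theorem~\ref{mess} applies. The curve lies in a timelike plane. Define $\sigma>0$ by $\cosh\sigma=\cosh r\cos\phi$. In polar coordinates about $x$ the metric of the plane is $d\sigma^2-\sinh^2\sigma\,d\psi^2$, and $\sigma$ increases along the curve because $(\cosh r\cos\phi)'>\sinh r\cos\phi-|\sin\phi|>0$. So the length of the curve is at most $\sigma(y)$, which is~\eqref{chord}.

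It remains to see that $\phi\geq0$ on the curve. This holds near $r=0$. The lines $\phi={\rm const}$ are geodesics, so by future-convexity $\phi$ is constant near each of its local maxima. If $\phi(r_1)<0$, the last point where $\phi$ attains its maximum on $[0,r_1]$ gives a contradiction.
\end{proof}

The \emph{past boundary} of a convex set $K$ consists of the points of $K\cap\A$ at which there is a spacelike supporting plane with $K$ on its future side.

\begin{lm}
\label{hull}
(a) Let $K$ be compact, convex and $\theta$-invariant, with $\Lambda_\theta\subset K\subset\tilde\Omega_\theta\cup\Lambda_\theta$. Its past boundary is a future-convex entire graph, whose vertices are the extreme points of $K$ lying on it.

(b) A surface $\Sigma$ as in Lemma~\ref{global} is the past boundary of $\conv(\Sigma\cup\Lambda_\theta)$. This set is compact, and is the convex hull of $\Lambda_\theta$ and the vertices of $\Sigma$.
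\end{lm}

\begin{proof}
(a) Let $N^\perp$ support $K$ at a point $x\in\A$, with $\la K,N\ra\leq0$. Then $N$ is in the closure of the cone of Theorem~\ref{mess}, and $N\notin\Lambda_\theta$ since $\la x,N\ra=0$. So $\det N>0$, that is, the plane is spacelike. If $K$ has empty interior, then $K\cap\A$ is a spacelike plane and we are done. Otherwise the past boundary is open and closed in $\pt K\cap\A$, so $\pi$ restricts to it as a covering. A timelike geodesic that meets $K$ meets the past boundary exactly once, and the fiber $r=0$ may be taken to be such a geodesic. Hence the covering has one sheet. Finally, a segment of $K$ with an interior point $x$ lies in every supporting plane at $x$, which gives the claim on vertices.

(b) By Lemma~\ref{limit} and cocompactness, the closure of $\Sigma$ is $\Sigma\cup\Lambda_\theta$. By Lemma~\ref{global}, $\Sigma$ is contained in the past boundary of its hull. Both are entire graphs, so they coincide. A compact convex set is the hull of its extreme points.
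\end{proof}

\subsection{The intrinsic metric map}
\label{sec:map}

A \emph{realization} of a hyperbolic cone-metric is a pair $(\theta,f)$, where $f$ is a $\theta$-equivariant isometric embedding of $\tilde S$ onto a future-convex bent surface. By Lemma~\ref{global}, realizations with $\rho^l=\rho_\circ$ are the objects of Theorem~\ref{main}. Each isometry class of them contains exactly one that is \emph{normalized} by $f(v_0)=1$.

By Lemma~\ref{cone}, the vertices of a bent surface are its cone-points. So, by Lemma~\ref{hull}, the image of $f$ is the past boundary of
\[K(\theta,f):=\conv(\Lambda_\theta\cup f(\tilde V)).\]
Fix a triangulation $T$. Since geodesics in $\tilde S$ are unique, a normalized realization of $d(\ell)$, as well as $\ell$ itself, is determined by the point
\[(\rho^r,f|_{V\setminus v_0})\in\mc X:=\mc R\times G^{V\setminus v_0}.\]
Let $\mc P\subset\mc X$ be the set of points obtained in this way from all $\ell\in\mc D$, and let $\mc I:\mc P\to\mc D$ send such a point to $\ell$. Note that $\dim\mc X=6k-6+3|V|=|E|$.

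\begin{lm}
\label{open}
The set $\mc P$ is open in $\mc X$, and $\mc I$ is continuous.
\end{lm}

\begin{proof}
Let $(\theta,f)$ realize $d(\ell)$, $\ell\in\mc D$, with image $\Sigma$. A sequence in $\mc X$ converging to the corresponding point defines $\theta_i$ and equivariant maps $f_i$ on $\tilde V$. By Lemma~\ref{limit}, the sets $K(\theta_i,f_i)$ satisfy the hypothesis of Lemma~\ref{hull}(a) and converge to $K(\theta,f)$. So their past boundaries $\Sigma_i$ are bent and converge to $\Sigma$. Each $f(v)$ is an extreme point, so it lies outside the hull of $\Lambda_\theta\cup f(\tilde V\setminus v)$. By Lemma~\ref{limit} this persists for large $i$. Hence the vertices of $\Sigma_i$, and thus its cone-points, are exactly the points $f_i(v)$.

For every edge $vw$ of the lifted triangulation, join $f_i(v)$ to $f_i(w)$ by the geodesic of $\Sigma_i$. By Lemma~\ref{conv} and uniqueness of geodesics, these arcs and their lengths converge to the edges on $\Sigma$ and their lengths. So for large $i$ they have no cone-points in their interiors, and the arcs corresponding to disjoint edges are disjoint. Two arcs with a common endpoint do not meet again, since geodesics are unique and branch only at cone-points. Thus they form an invariant geodesic triangulation of $\Sigma_i$ with the combinatorics of $T$. Hence $f_i$ extends to a realization of $d(\ell_i)$ with $\ell_i\to\ell$.
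\end{proof}

\subsection{Rescaling}
\label{sec:rescale}

For $t>0$ we call the map $y\mapsto[1+ty]\in G$, defined for $y\in\R^{2,1}$ with $t^2\la y,y\ra<1$, the \emph{$t$-chart}. Let $g_t$ be the anti-de Sitter metric in this chart divided by $t^2$. The \emph{velocity} of a curve $x=[1+ty]$ is $u:=t^{-1}x'x^{-1}\in\R^{2,1}$, so that $g_t(y',y')=\la u,u\ra$. Both extend smoothly to $t=0$, where $g_0$ is the Minkowski metric and $u=y'$.

Choose a chart of $\mc R$ around $\rho_\circ$. For $t>0$, the \emph{$t$-coordinates} $z=(\tau,(y_v)_{v\in V\setminus v_0})$ of a point of $\mc X$ are defined by
\[\rho^r=\rho^l+t\tau,\qquad f(v)=[1+ty_v].\]
We can write $\rho^l(\gamma)\rho^r(\gamma)^{-1}=1+tc_\gamma$ with $c_\gamma$ smooth in $(t,z)$, and then
\[\theta(\gamma)(1+ty)=(1+t\Ad\rho^l(\gamma)y)(1+tc_\gamma).\]
Thus the action of $\theta(\gamma)$ in the $t$-chart extends smoothly to $t=0$. There it becomes $y\mapsto\Ad\rho^l(\gamma)y+c_\gamma$, where $c$ is, up to sign, the cocycle corresponding to the tangent vector $\tau$. So for $t=0$ the coordinates $z$ parameterize the configurations of Theorem~\ref{mink}, with translations removed by the condition $y_{v_0}=0$.

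\section{Proof}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Lemmas~\ref{mlA} and~\ref{mlB}]
Uniqueness is Lemma~\ref{mlB}. For existence, write the given metric as $d(\ell)$. The angles of a triangle with fixed side-lengths strictly increase with the curvature. Hence $\ell\in\mc D_0$, and $t\ell\in\mc D$ for $0<t<1$. Let $\mc D'$ be the component of $\mc D$ that contains this segment.

By Lemmas~\ref{open} and~\ref{mlA}, $\mc I$ is a proper continuous map between manifolds of equal dimension, so it has a degree modulo $2$ over $\mc D'$. By Lemma~\ref{mlB} it is bijective, hence a homeomorphism, over a neighborhood of $t\ell$ when $t$ is small. So the degree is $1$, and $d(t\ell)$ has a realization for all $0<t<1$. It remains to let $t\to1$ and to apply Lemma~\ref{mlA}.
\end{proof}

\section{Properness}

\subsection{The gradient estimate}
\label{sec:gradient}

We call a unit speed curve \emph{monotone} if its velocity satisfies the following: for $s<s'$, the vector $u(s')-u(s)$ is future causal or zero. The velocity then has one-sided limits everywhere, and we take it right-continuous. By Lemma~\ref{cone}, geodesics of future-convex bent surfaces are monotone.

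\begin{lm}
\label{ray}
Let $x(s)$ be a geodesic ray on the image of a realization, with velocity $u=x'x^{-1}$ and endpoint $\beta\in\pt\Gamma$. View $\beta^l$ as a future null vector. Then $\la u(s),\beta^l\ra\geq0$ for all $s$.
\end{lm}

\begin{proof}
Choose a normal $N(s)$ at $x(s)$ and put $P(s):=N(s)x(s)^{-1}\in\H^2$. The multivalued map $x\mapsto Nx^{-1}$ is $\rho^l$-equivariant and locally bounded, so $P(s)\to\beta^l$ by cocompactness. For almost all $s'>s$ we have $\la u(s'),P(s')\ra=0$, and therefore
\[\la u(s),P(s')\ra=-\la u(s')-u(s),P(s')\ra\geq0.\]
Let $s'\to\infty$.
\end{proof}

For the rest of the section let $t_i\in(0,1]$ and $(t_i,\ell_i)\to(t,\ell)$, where $\ell$ satisfies the strict triangle inequalities and $t=0$ is allowed. Let $(\theta_i,f_i)$ be normalized realizations of $d(t_i\ell_i)$, with images $\Sigma_i$. In view of Part 2, we assume only that $\rho_i^l\to\rho_\circ$. Equip $\tilde S$ with the metrics $d_i:=d(t_i,\ell_i)$ and put
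\[\omega_i:=t_i^{-1}\,df_i\,f_i^{-1}.\]
The map $f_i$ is locally Lipschitz. At almost every point $\omega_i$ is a linear isometric embedding of the tangent plane into $\R^{2,1}$, which sends a unit vector to the initial velocity of the corresponding geodesic. We measure $\omega_i$ by an auxiliary Euclidean norm on $\R^{2,1}$.

\begin{lm}
\label{gradient}
The forms $\omega_i$ are uniformly bounded on compact subsets of $\tilde S$.
\end{lm}

\begin{proof}
Suppose that $\|\omega_i\|\to\infty$ at points $p_i\to p$. Identify the tangent planes at $p_i$ isometrically with $\R^2$. Up to subsequence, $\omega_i/\|\omega_i\|$ converges to a non-zero linear map with totally isotropic image. So the limit is $w\mapsto m(w)\zeta^l$, where $m\neq0$ is a linear form and $\zeta^l$ is a future null vector. The latter corresponds under $\rho_\circ$ to some $\zeta\in\pt\Gamma$.

Let $c_i$ be the $d_i$-ray from $p_i$ to $\zeta$. We may assume that the initial directions of $c_i$ converge to some $w_0$. Pick a unit vector $w\neq w_0$ with $m(w)>0$. Let $\bar c_i$ be a $d_i$-ray from $p_i$ in the direction $w$, and let $\beta_i$ be its endpoint. By CAT(0) comparison, $d_i(c_i(s),\bar c_i(s))\geq\e s$ for some $\e>0$ and all large $i$. All these rays are uniform quasi-geodesics for a fixed hyperbolic metric. Hence, up to subsequence, they converge together with their endpoints, and $\beta_i\to\beta\neq\zeta$.

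Lemma~\ref{ray} gives $\la\omega_i(w),\beta_i^l\ra\geq0$, and in the limit $m(w)\la\zeta^l,\beta^l\ra\geq0$. But two non-proportional future null vectors have negative product.
\end{proof}

\subsection{End of the proof}

Lemma~\ref{mlA} is the case $t_i=1$ of the following statement.

\begin{lm}
\label{compact}
After passing to a subsequence, the following holds.

(a) If $t>0$, then $(\theta_i,f_i)$ converge to a realization of $d(t\ell)$.

(b) If $t=0$, then the $t_i$-coordinates of $(\theta_i,f_i)$ converge to the coordinates of a Minkowski realization of $d(0,\ell)$ with linear part $\rho_\circ$.
\end{lm}

\begin{proof}
We have $df_i=t_i\omega_if_i$ and $f_i(v_0)=1$. By Lemma~\ref{gradient}, on each compact set the Lipschitz constant of $f_i$ is $O(t_i)$. So we may assume that $f_i$ converge locally uniformly to a map $f$, where in case (b) we read $f_i$ in the $t_i$-chart. Equivariance gives
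\[\rho_i^r(\gamma)=f_i(\gamma v_0)^{-1}\rho_i^l(\gamma).\]
Hence $\rho_i^r$ converge, and the limit is Fuchsian since $\mc R$ is closed. In case (b) we get $\rho^r_i=\rho^l_i+O(t_i)$, so we may assume that the $t_i$-coordinates converge. In both cases $f$ is equivariant for the limit action.

Divide the distances in the target of $\pi$ by $t_i$. Then $\pi\circ f_i$ are homeomorphisms that do not decrease the distances $d_i$. So their limit is a homeomorphism, and $f$ embeds $\tilde S$ onto an entire graph $\Sigma$, which in case (b) is a graph over $\R^2$. By Lemma~\ref{gradient} the normals of $\Sigma_i$ are locally uniformly bounded almost everywhere, hence everywhere by convexity. So $\Sigma$ is locally a limit of uniformly spacelike convex graphs, and is future-convex. By Lemma~\ref{conv}, $f$ is an isometry.

In case (a), Lemma~\ref{global} gives $\Sigma\subset\tilde\Omega_\theta$. By Lemma~\ref{limit}, $\Sigma\subset\lim K(\theta_i,f_i)=K(\theta,f)$. So $\conv(\Sigma\cup\Lambda_\theta)=K(\theta,f)$, and by Lemma~\ref{hull} all vertices of $\Sigma$ lie in $f(\tilde V)$. Thus $\Sigma$ is bent.

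In case (b), the Gauss map from $\Sigma$ to $\H^2$ is locally bounded and $\rho_\circ$-equivariant, hence proper. So the faces of $\Sigma$, that is, its intersections with supporting planes, are compact. Let $x_i\in\Sigma_i$ converge to $x\in\Sigma$. The faces of $K(\theta_i,f_i)$ through $x_i$ are convex, and their limits lie in faces of $\Sigma$. So they stay in a bounded part of the chart, and are spanned by points $f_i(v)$ with $v$ in a fixed finite set. Hence $x$ is a convex combination of points of $f(\tilde V)$. Therefore $\Sigma$ is polyhedral, with vertices in $f(\tilde V)$.
\end{proof}

\section{Small metrics}
\label{sec:small}

\begin{proof}[Proof of Lemma~\ref{mlB}]
Let $\Sigma_0$ be the Minkowski realization of $d(0,\ell_0)$ from Theorem~\ref{mink}, and let $z_0$ be its coordinates. A pair $(t,z)$ close to $(0,z_0)$, $t\geq0$, defines perturbed vertices and a perturbed action. Take one face $Q$ of $\Sigma_0$ from each orbit. It is a strictly convex polygon. Replace it by the past boundary of the convex hull of its perturbed vertices, and extend by equivariance. The new faces are close to the old ones, and the dihedral angles at the old edges remain strictly convex. So we obtain an equivariant polyhedral surface that is locally future-convex. For $t>0$, by Lemma~\ref{global}, it is a realization of its own intrinsic metric. For $t=0$ it is a convex entire graph, hence the boundary of the hull of its vertices.

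The faces of this surface can be refined to one of the finitely many invariant triangulations $T_1,\dots,T_n$ that subdivide the faces of $\Sigma_0$ by diagonals. For each $j$, glue triangles of curvature $-t^2$ according to $T_j$, with the $g_t$-distances between the perturbed vertices as side-lengths. The resulting metric is close to $d(0,\ell_0)$, so the edges of $T$ persist as geodesics, and it equals $d(t,L_j(t,z))$ up to isotopy. Developing the triangles crossed by an edge of $T$ shows that $L_j$ is smooth. Hence the intrinsic metric of our surface with respect to $g_t$ is $d(t,L(t,z))$, where $L$ is continuous and at each point agrees with one of the $L_j$.

All $L_j$ have the same differential $A$ in $z$ at $(0,z_0)$. Indeed, for $t=0$, projecting the perturbed vertices of $Q$ orthogonally to the plane of $Q$ changes their distances only by $O(|z-z_0|^2)$, and the metric of a planar polygon does not depend on its triangulation. By Theorem~\ref{mink}, $A$ is invertible.

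Given $\delta>0$, there is a ball $B$ centered at $z_0$ on which all the maps $L_j(t,\cdot)-A$ are $\delta$-Lipschitz for small $t$. A continuous selection from finitely many $\delta$-Lipschitz maps on a convex set is $\delta$-Lipschitz. Thus
\begin{equation}
\label{strict}
|L(t,z)-L(t,z')-A(z-z')|\leq\delta|z-z'|\qquad\text{for }z,z'\in B.
\end{equation}
Take $\delta<1/\|A^{-1}\|$. By the contraction principle, for $(t,\ell)$ close to $(0,\ell_0)$ the equation $L(t,z)=\ell$ has exactly one solution $z\in B$. This gives a realization of $d(t\ell)$. It is the only one with $t$-coordinates in $B$, because a realization is determined by its holonomy and vertices.

Finally, Lemma~\ref{compact}(b) and the uniqueness in Theorem~\ref{mink} show that, for $(t,\ell)$ close enough to $(0,\ell_0)$, every normalized realization of $d(t\ell)$ has its $t$-coordinates in $B$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

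\vskip+0.8cm
\begin{center}
{\LARGE \textit{Part 2}}
\end{center}

\section{Changes in the setup}

Conjugation by ${\rm diag}(1,-1)$ reverses the time-orientation, and the orientation of $S$ has played no role. So the results of Part 1 have counterparts for past-convex surfaces.

Let $d$ be a Euclidean cone-metric as in Theorem~\ref{mink}. As the linear part varies, the cohomology classes of the cocycles of its realizations define a vector field $X_d$ on $\mc T$.

\begin{thmM}[{Fillastre--Prosanov~\cite[Theorem II]{FP}}]
\label{mink2}
For any two such metrics $d^\pm$, the graphs of the $C^1$ vector fields $X_{d^+}$ and $-X_{d^-}$ meet at exactly one point of the tangent bundle of $\mc T$, and they meet transversely.
\end{thmM}

\begin{proof}[Proof of Theorem~\ref{main2}, assuming Lemma~\ref{mlC}]
Fix triangulations of $(S,V^\pm)$. Now $\ell=(\ell^+,\ell^-)$, and $\mc D$, $\mc D_0$ are the products of the former sets. A realization is a triple $(\theta,f^+,f^-)$. Let $\mc B\subset\mc R$ be the image of a smooth section over $\mc T$, and let $v_0\in V^+$. We normalize by $\rho^l\in\mc B$ and $f^+(v_0)=1$. The configuration space becomes
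\[\mc X:=\mc B\times\mc R\times G^{(V^+\setminus v_0)\sqcup V^-},\]
which again has the same dimension as $\mc D$. The $t$-coordinates now include $\rho^l$, which is not rescaled. The proof of Lemma~\ref{open} allows both representations to vary, and applies to each surface separately. The arguments of Sections~\ref{sec:proof} and~\ref{sec:small} then carry over unchanged, once Lemma~\ref{compact} and Theorem~\ref{mink} are extended to pairs.

\emph{Lemma~\ref{compact} for pairs.} In the metrics $d(t_i\ell_i^\pm)$ the length of each $\gamma$ is $O(t_i)$, and the systole is at least a constant times $t_i$. By Lemma~\ref{mlC}, $l_{\rho^l_i}(\gamma)$ is bounded for each $\gamma$. So, up to subsequence, $\rho_i^l$ converge in $\mc B$. Pick $v_1\in V^-$ and put $h_i:=f_i^-(v_1)\in G$. Apply Lemma~\ref{compact} to $f_i^+$ and to $f_i^-h_i^{-1}$, whose right representations are $\rho_i^r$ and $h_i\rho_i^rh_i^{-1}$. Both sequences of representations converge in $\mc R$, and for $t=0$ both are $\rho_i^l+O(t_i)$. Since $\mc R$ is a smooth principal $G$-bundle, $h_i$ converge, and for $t=0$ we have $h_i=1+O(t_i)$. In the latter case right multiplication by $h_i$, read in the $t_i$-chart, subconverges to a translation. Hence the conclusion of Lemma~\ref{compact} holds for $(\theta_i,f_i^+,f_i^-)$.

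\emph{Theorem~\ref{mink} for pairs.} The map $y\mapsto-y$ exchanges future- and past-convex surfaces and changes the sign of the cocycle. So by Theorems~\ref{mink} and~\ref{mink2}, for $\ell_0\in\mc D_0$ the metrics $d^\pm=d(0,\ell_0^\pm)$ have a unique normalized pair of Minkowski realizations with a common holonomy, the first future-convex and the second past-convex. It remains to check that the differential $A$ of Section~\ref{sec:small} is invertible.

Let $A\dot z=0$. Estimate~\eqref{strict} does not use invertibility and holds for each of the two surfaces. Together with Theorem~\ref{mink} it allows us to apply the implicit function theorem to each of them. It follows that the variation of the holonomy along $\dot z$ is tangent to the graphs of both $X_{d^+}$ and $-X_{d^-}$. By transversality it vanishes, and in particular $\dot\rho^l=0$. By Theorem~\ref{mink}, $\dot z$ then moves each surface, together with the cocycle, by an infinitesimal translation. The first translation is zero by the normalization, so the cocycle does not vary. Hence the second translation is $\rho^l$-invariant, and is zero too.
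\end{proof}

\section{Properness for pairs of metrics}
\label{sec:pairs}

It remains to prove Lemma~\ref{mlC}. Let $\Sigma^\pm\subset\tilde\Omega_\theta$ be the two surfaces. By Theorem~\ref{mess}, any $x,\bar x\in\tilde\Omega_\theta$ satisfy
\begin{equation}
\label{positive}
\det(x+\bar x)=2-2\la x,\bar x\ra>0.
\end{equation}
We estimate from both sides the quantity
\[\Delta:=\inf\big\{\sqrt{\det(x+\bar x)}:x\in\Sigma^+,\ \bar x\in\Sigma^-\big\}.\]
Lemma~\ref{mlC} follows at once from the next two lemmas.

\begin{lm}
\label{gap}
We have $\Delta\geq c\min\{1,\sys(d^+)\}$, where $c>0$ depends only on the genus.
\end{lm}

\begin{proof}
Let $x\in\Sigma^+$, $\bar x\in\Sigma^-$ and $X:=x+\bar x$. We may assume that $\det X=4\sin^2\alpha$, where $\alpha>0$ is smaller than a constant depending only on the genus. Then $x$ and $\bar x$ span a timelike geodesic, and after an isometry they are the points $\sin\alpha\,J\pm\cos\alpha$. Both have negative product with every $\xi\in\Lambda_\theta$, so $|\la\xi,1\ra|<\tan\alpha\,|\la\xi,J\ra|$. For a matrix $\xi$ of rank one, $|\la\xi,1\ra/\la\xi,J\ra|$ is the tangent of the angle between its image and kernel. Hence the homeomorphism $\beta^l\mapsto\beta^r$ of $\RP^1$, which conjugates $\rho^l$ to $\rho^r$, turns every line by less than $\alpha$.

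The area of $\H^2/\rho^l(\Gamma)$ is $4\pi(k-1)$. So there is $\gamma\neq1$ for which $\rho^l(\gamma)$ moves $J\in\H^2$ by a bounded distance, that is, $\rho^l(\gamma)$ is bounded in terms of $k$. Since $\alpha$ is small, $\rho^r(\gamma)$ sends three fixed lines to three uniformly separated lines, so it is bounded too. As $X=2\sin\alpha\,J$, we get $|\la X,\theta(\gamma)X\ra|\leq C(k)\det X$.

On the other hand, expand $-\la X,\theta(\gamma)X\ra$ into four terms. Applying~\eqref{chord} to each surface, and~\eqref{positive} to the two mixed terms, gives
\[-\la X,\theta(\gamma)X\ra\geq\cosh(\sys(d^+))+1-1-1\geq\tfrac12\sys(d^+)^2.\qedhere\]
\end{proof}

\begin{lm}
\label{ode}
Let $\gamma\in\Gamma$, $\lambda:=l_{\rho^l}(\gamma)$ and $l^\pm:=l_{d^\pm}(\gamma)$. If $\lambda>8(l^++l^-)$, then $\Delta\leq8(l^++l^-)/\lambda$.
\end{lm}

\begin{proof}
After an isometry, $\rho^l(\gamma)={\rm diag}(e^{\lambda/2},e^{-\lambda/2})$ and $\rho^r(\gamma)={\rm diag}(e^{\mu/2},e^{-\mu/2})$ with $\mu>0$. Let $x(s)$ be the axis of $\gamma$ on $\Sigma^+$, so that $x(s+l^+)=\theta(\gamma)x(s)$. Write
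\[x=\begin{pmatrix}a_2&b_1\\-b_2&a_1\end{pmatrix},\qquad u=x'x^{-1}=\begin{pmatrix}u_0&u_1\\u_2&-u_0\end{pmatrix},\qquad u_0^2+u_1u_2=1.\]
Over a period, $a_1$, $b_1$, $u_1$ are multiplied by $e^{(\mu-\lambda)/2}$, $e^{(\lambda+\mu)/2}$, $e^\lambda$ respectively, and $a_2$, $b_2$, $u_2$ by the inverse factors.

The attracting and repelling points of $\gamma$ are represented by $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, both in $\pt\H^2$ and, after possibly replacing $x$ by $-x$ everywhere, in $\Lambda_\theta$. The latter gives $b_1,b_2>0$ on $\tilde\Omega_\theta$. By Lemma~\ref{ray}, applied to both ends of the axis, $u_1,u_2\geq0$. Hence $|u_0|\leq1$ and $u_1u_2\leq1$. Since the axis is monotone, $u_1$ is non-decreasing and $u_2$ is non-increasing. The equation $x'=ux$ reads
\begin{equation}
\label{system}
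\begin{aligned}
b_1'&=u_0b_1+u_1a_1, &\qquad a_1'&=-u_0a_1+u_2b_1,\\
b_2'&=-u_0b_2-u_2a_2, & a_2'&=u_0a_2-u_1b_2.
\end{aligned}
\end{equation}

\emph{Step 1: $a_1,a_2,u_1,u_2$ are positive.} As $\lambda>2l^+$, we have $b_1'>b_1$ at some point, and there $u_1>0$ and $a_1>0$. Both stay positive afterwards, because $u_1$ is non-decreasing and $a_1'\geq-u_0a_1$. Their signs are periodic, so they are positive everywhere. The same argument with $s$ reversed applies to $u_2$ and $a_2$.

\emph{Step 2: an average bound.} Put $q_j:=b_j/|a_j|$ and $R:=\frac12\log(u_1/u_2)$. The function $R$ is non-decreasing and grows by $\lambda$ over a period. Moreover $u_1\leq e^R$ and $u_2\leq e^{-R}$. By~\eqref{system},
\[q_1'=u_1+2u_0q_1-u_2q_1^2\leq e^R+2q_1,\qquad -q_2'=u_2+2u_0q_2-u_1q_2^2\leq e^{-R}+2q_2.\]
Fill in the jumps of the graph of $R$ by segments, to get a Lipschitz curve in the $(s,R)$-plane. On this curve $Z_1:=q_1e^{-R}$ and $Z_2:=q_2e^R$ are periodic Lipschitz functions, and
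\[dZ_1+Z_1\,dR\leq(1+2Z_1)\,ds,\qquad -dZ_2+Z_2\,dR\leq(1+2Z_2)\,ds.\]
Divide by $1+2Z_j$ and integrate over a period. The terms with $dZ_j$ vanish, so
\begin{equation}
\label{average}
\int_0^\lambda\frac{Z_j}{1+2Z_j}\,dR\leq l^+,\qquad j=1,2.
\end{equation}

\emph{Step 3: comparison of the two axes.} We mark by a bar the quantities for the axis on $\Sigma^-$. There $\bar u_1,\bar u_2\leq0$, and the directions of monotonicity are reversed. System~\eqref{system} is invariant under the change of signs of $a_1,a_2,u_1,u_2$. Hence $\bar a_1,\bar a_2<0$, and $\bar Z_1,\bar Z_2$ satisfy~\eqref{average} with $l^-$.

Put $\e:=4(l^++l^-)/\lambda<1/2$. For some $R$ the sum of the four integrands is at most $\e/2$, and then $Z_1,Z_2,\bar Z_1,\bar Z_2\leq\e$. At the corresponding points $x\in\Sigma^+$ and $\bar x\in\Sigma^-$ the products $q_1q_2$, $\bar q_1\bar q_2$, $q_1\bar q_2$, $\bar q_1q_2$ are all at most $\e^2$. Since $\det x=1$, we have $a_1a_2=1/(1+q_1q_2)$, and similarly for $\bar x$. By the inequality of arithmetic and geometric means,
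\[2\la x,\bar x\ra=a_1|\bar a_2|(1-q_1\bar q_2)+|\bar a_1|a_2(1-\bar q_1q_2)\geq2\,\frac{1-\e^2}{1+\e^2}\geq2-4\e^2.\]
By~\eqref{positive}, $\Delta\leq2\e$.
\end{proof}

This completes the proof of Theorem~\ref{main2}.

\appendix
\section{Intrinsic metrics of convex surfaces}
\label{sec:intmet}

The intrinsic distance on a future-convex surface is the infimum of lengths of Lipschitz curves. We use the metrics $g_t$ and the velocities of Section~\ref{sec:rescale}, including $t=0$.

\begin{lm}
\label{conv}
Let $\Sigma$ be future-convex for $g_t$.

(a) Any two close enough points of $\Sigma$ are joined by a monotone shortest path.

(b) Let $t_i\to t$, and let surfaces $\Sigma_i$, future-convex for $g_{t_i}$, converge to $\Sigma$ locally as graphs. Then the intrinsic distances converge uniformly near each point. If the surfaces are complete, the distances converge uniformly on compact sets.
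\end{lm}

\begin{proof}
Move a given point to the origin. Over a small disk, $\Sigma$ and all $\Sigma_i$ with large $i$ are graphs of convex functions with slopes bounded by a constant smaller than $1$. So their length elements are uniformly comparable with the Euclidean one of the disk. Hence the distances $d_i$ are equicontinuous, and shortest paths between points over a smaller disk exist and stay over the larger one. Fix two points $p,q$ of the smaller disk, and lift them to each surface.

The vertical section between two points of $\Sigma_i$ is a spacelike curve in a timelike plane. As in the proof of~\eqref{chord}, it is not longer than its chord. The length of a Lipschitz curve on $\Sigma$ is a limit of lengths of inscribed polygons. Lifting the vertices of these polygons to $\Sigma_i$, we get $\limsup d_i(p,q)\leq d(p,q)$.

Suppose now that $p$ and $q$ are joined on each $\Sigma_i$ by a monotone shortest path. The velocities are uniformly bounded, and their products with any timelike vector are monotone functions. By Helly's theorem they converge pointwise along a subsequence. So the paths converge to a monotone curve on $\Sigma$, which still has unit speed. Its length is therefore the limit of $d_i(p,q)$ along this subsequence. Hence $d_i(p,q)\to d(p,q)$, and the limit curve is a shortest path.

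On a smooth future-convex surface in $\A$, a geodesic satisfies $x''=x+\kappa N$ with $\kappa\geq0$. So $u'=x''x^{-1}-u^2=\kappa Nx^{-1}$, and the geodesic is monotone. The same holds after rescaling and in Minkowski space. Applying the previous paragraph to mollifications of the convex function that defines $\Sigma$, we obtain (a), with a neighborhood that depends only on the disk and the bound on the slopes. The previous paragraph then applies to arbitrary $\Sigma_i$ and gives the local part of (b). The global part follows by subdividing paths.
\end{proof}

\begin{lm}
\label{cone}
The intrinsic metric of a future-convex bent surface in $\A$ is locally hyperbolic outside the vertices, and has cone-points of angles $>2\pi$ at the vertices. All its geodesics are monotone.
\end{lm}

\begin{proof}
Write the surface near a point $x$ as a convex graph over a small closed disk, with no vertices other than possibly $x$. Let $C$ be the convex hull of the boundary curve. Considering extreme points, we see that the convex hull of the graph is $\conv(C\cup\{x\})$, and that it equals $C$ if and only if $x$ is not a vertex.

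If $x$ is not a vertex, the graph is the limit of the lower boundaries of the hulls of finite subsets of the boundary curve. These are polyhedral disks without interior vertices. So they are locally hyperbolic and simply connected, and their balls of a fixed small radius, centered over the same point as $x$, are hyperbolic disks. By Lemma~\ref{conv}(b) the same holds in the limit.

If $x$ is a vertex, then near $x$ the surface coincides with the boundary of the cone over $C$ with apex $x$, so it is a hyperbolic cone. This convex cone contains no line. Hence its normals at $x$ form a compact convex subset of $\H^2$ with non-empty interior. By duality and the Gauss--Bonnet formula, the cone-angle is $2\pi$ plus the area of this subset.

The metric is thus locally CAT(0), so short geodesics are unique. By Lemma~\ref{conv}(a) they are monotone, and monotonicity is a local property.
\end{proof}

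\begin{thebibliography}{99}

\bibitem{BBZ} T.~Barbot, F.~B\'eguin, and A.~Zeghib. Prescribing Gauss curvature of surfaces in 3-dimensional spacetimes: application to the Minkowski problem in the Minkowski space. \emph{Ann. Inst. Fourier}, 61, 2011.

\bibitem{Bon} F.~Bonahon. Kleinian groups which are almost Fuchsian. \emph{J. Reine Angew. Math.}, 587, 2005.

\bibitem{BS} F.~Bonsante and J.-M.~Schlenker. Fixed points of compositions of earthquakes. \emph{Duke Math. J.}, 161, 2012.

\bibitem{BSe} F.~Bonsante and A.~Seppi. Anti-de Sitter geometry and Teichm\"uller theory. In \emph{In the Tradition of Thurston}. Springer, 2020. arXiv:2004.14414.

\bibitem{BH} M.~Bridson and A.~Haefliger. \emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{CS} Q.~Chen and J.-M.~Schlenker. Convex surfaces with prescribed induced metrics in anti-de Sitter spacetimes. arXiv:2405.01912.

\bibitem{Dia} B.~Diallo. Prescribing metrics on the boundary of convex cores of globally hyperbolic maximal compact AdS 3-manifolds. arXiv:1303.7406.

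\bibitem{FP} F.~Fillastre and R.~Prosanov. Polyhedral surfaces in flat (2+1)-spacetimes and balanced cellulations on hyperbolic surfaces. arXiv:2312.14266.

\bibitem{FS} F.~Fillastre and D.~Slutskiy. Embeddings of non-positively curved compact surfaces in flat Lorentzian manifolds. arXiv:1703.07253.

\bibitem{Gol1} W.~Goldman. The symplectic nature of fundamental groups of surfaces. \emph{Adv. Math.}, 54, 1984.

\bibitem{Gol2} W.~Goldman. Topological components of spaces of representations. \emph{Invent. Math.}, 93, 1988.

\bibitem{KS} K.~Krasnov and J.-M.~Schlenker. Minimal surfaces and particles in 3-manifolds. \emph{Geom. Dedicata}, 126, 2007.

\bibitem{Lab} H.~Labeni. Realizing metrics of curvature $\leq-1$ on closed surfaces in Fuchsian anti-de Sitter manifolds. arXiv:1912.03123.

\bibitem{Lib} J.~Liberman. Geodesic lines on convex surfaces. \emph{Dokl. Akad. Nauk SSSR}, 32, 1941.

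\bibitem{Mes} G.~Mess. Lorentz spacetimes of constant curvature. \emph{Geom. Dedicata}, 126, 2007.

\bibitem{Pro} R.~Prosanov. Polyhedral surfaces in anti-de Sitter (2+1)-spacetimes. arXiv:2510.09313.

\bibitem{PS} R.~Prosanov and J.-M.~Schlenker. Rigidity of anti-de Sitter (2+1)-spacetimes with convex boundary near the Fuchsian locus. arXiv:2502.01599.

\bibitem{PSS} R.~Prosanov, J.-M.~Schlenker, and G.~A.~Smith. On $(2,1)$-dimensional anti-de Sitter spacetimes with convex boundary. arXiv:2610.05506.

\bibitem{Tam} A.~Tamburelli. Prescribing metrics on the boundary of anti-de Sitter 3-manifolds. arXiv:1604.05186.

\end{thebibliography}

\end{document}
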